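\documentclass[aps,pre,amsfonts,amssymb,amsmath]{revtex4}

\begin{document}

\title{Rigorous speed-up bounds and exact update statistics in conservative
parallel discrete event simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze a ring of $L$ processing elements that simulate an asynchronous
system under the basic conservative rule, with one lattice site per element
and Poisson event times. A mean-field count of surface configurations gives
the speed-up $(L+1)/4$, which has been proposed as a lower bound. We treat the
model without approximation and prove that the speed-up is at least
$3L/14\approx0.214L$ for every $L$. The best earlier rigorous estimate,
obtained for an equivalent deposition model, corresponds to $0.187L$. Our proof
compares the growing surface with an independent random walk and reduces the
problem to one local inequality. We also prove that the utilization cannot
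increase with $L$ and that the speed-up cannot decrease. Finally, we obtain the
exact distribution of updates for $L=5$. Its mean is $1.491<3/2$, so the
mean-field value is not a lower bound.
\end{abstract}

\maketitle

\section{INTRODUCTION \label{intro}}

Many stochastic systems evolve through local changes that occur at random
times. Kinetic Ising models, epidemics and communication networks are of this
kind. In a parallel discrete event simulation (PDES) the system is divided
among processing elements (PEs), each with its own virtual time, and the
algorithm must keep their work consistent with causality \cite{Fuj90}. An
optimistic algorithm repairs causality errors after they occur \cite{Jef85}. A
conservative algorithm prevents them by making a PE wait for its neighbors
\cite{CM79,Lub87}. Its efficiency is therefore set by the utilization, i.e., the
fraction of PEs that are not waiting.

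Korniss {\it et al}.\ \cite{KTNR00} described the virtual times as a growing
surface, the simulated time horizon (STH). With one site per PE, the working
PEs are the local minima of this surface. Simulations on large rings give the
utilization $0.246410(7)$, and coarse-graining arguments explain why it stays
positive \cite{KTNR00,TKNG03}. Kolakowska, Novotny and Rikvold \cite{KNR03}
obtained a formula for finite rings by giving equal weight to all classes of
STH configurations. Their probability of $p$ simultaneous updates and their
speed-up are
\begin{equation}
f(p;L)=\frac{1}{2^{L-2}}\binom{L-1}{2p-1},\qquad s_{\rm MF}(L)=\frac{L+1}{4},
\label{mf}
\end{equation}
and they presented $s_{\rm MF}$ as the theoretical lower bound within this
approximation. They also noted that simulation data lie slightly below it. The
method was later applied to related growth rules \cite{KN04}.

Rigorous results come from a separate literature. The running time of a
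parallel computation is the length of its critical path \cite{BJ85}, or the
height of a heap of pieces \cite{Sah89,KMM03}. For the ring this heap grows by
next-nearest-neighbor ballistic deposition, and the utilization is the
reciprocal of its growth velocity $v_L$ (Sec.~\ref{model}). Atar, Athreya and
Kang \cite{AAK01} proved that
\begin{equation}
3.21<v_L<5.35\qquad(L\ge5),
\label{aak}
\end{equation}
and Braun \cite{Bra20} found $v_4=2+2/\sqrt3$. Mansour, Rastegar and
Roitershtein \cite{MRR19} conjectured that $v_L\to4$, and Matijasevick
\cite{Mat26} recently bracketed $v_4$, $v_5$ and $v_6$ by enumeration. To our
knowledge Eq.~(\ref{aak}) is still the best bound that is uniform in $L$, and no
ring with $L\ge5$ has been solved.

In this paper we improve both sides of Eq.~(\ref{aak}) to
\begin{equation}
3.353\ldots=v_5\le v_L\le v_{L+1}\le\frac{14}{3}\qquad(L\ge5),
\label{main}
\end{equation}
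where $v_5$ is given by an explicit series. The upper bound yields a proven
guarantee on the speed-up. The value of $v_5$ shows that $s_{\rm MF}$ is not such
a guarantee. We do not determine the limit of $v_L$.

Section~\ref{model} defines the update model and relates it to ballistic
deposition. In Sec.~\ref{statistics} we establish the monotonicity in $L$, the
bound $14/3$, and the update distribution for $L=5$. The consequences for the
speed-up are drawn in Sec.~\ref{performance}, and Sec.~\ref{discuss} discusses
the method and its limits. Two calculations are placed in the Appendices.

\section{MODEL OF CONSERVATIVE UPDATE EVENTS \label{model}}

We use the model of Ref.~\cite{KNR03} with $N=1$ site per PE. There are $L\ge3$
identical PEs on a ring, and communication takes no time. The virtual times
start from $\tau_k(0)=0$. In the parallel step $t+1$, every PE with
\begin{equation}
\tau_k(t)\le\min\{\tau_{k-1}(t),\tau_{k+1}(t)\}
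\label{rule}
\end{equation}
executes one event and adds to $\tau_k$ an independent exponential increment of
unit mean. The other PEs wait. Let $p(t)$ be the number of PEs that update in
step $t$. The steady-state speed-up $s(L)$ is the long-time average of $p(t)$,
and the utilization is $u(L)=s(L)/L$. We write $g(p;L)$ for the long-time
frequency of steps with $p$ updates.

All PEs update in the first step, which we disregard. The later values of
$\tau_k$ are the points of independent unit-rate Poisson processes, one for each
$k$. We call these points events. By Eq.~(\ref{rule}), an event at $k$ is
executed one step after all earlier events at $k-1$, $k$ and $k+1$ have been
completed. Let $h_k(\theta)$ be the step that executes the last event at $k$ up
to virtual time $\theta$, with $h_k(0)=0$. Each event at $k$ then acts as
\begin{equation}
h_k\to1+\max\{h_{k-1},h_k,h_{k+1}\}.
\label{bd}
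\end{equation}
This is ballistic deposition, with virtual time as the deposition time and
wall-clock time as the height. By induction, $\max_kh_k(\theta)$ is the length
of the longest chain up to time $\theta$. Here a chain is a time-ordered
sequence of events whose consecutive members lie on equal or adjacent sites.

It is known \cite{AAK01,Bra20} that, with probability one,
\begin{equation}
\lim_{\theta\to\infty}\frac{\max_kh_k(\theta)}{\theta}
=\lim_{\theta\to\infty}\frac{\min_kh_k(\theta)}{\theta}=v_L
\label{lln}
\end{equation}
for a constant $0<v_L<\infty$. If $\max_kh_k(\theta)\le t$, every event up to
time $\theta$ is executed within $t$ steps. If $\min_kh_k(\theta)\ge t$, no later
event is. The number of events up to time $\theta$ is asymptotic to $L\theta$,
so the number executed within $t$ steps is asymptotic to $Lt/v_L$. Hence
\begin{equation}
u(L)=\frac1{v_L},\qquad s(L)=\frac{L}{v_L}.
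\label{dual}
\end{equation}

It is convenient to use the surface $G_k=\max\{h_{k-1},h_k,h_{k+1}\}$, which has
the same maximum as $h$. An event at $k$ changes it according to
\begin{equation}
G_j\to\max\{G_j,G_k+1\},\qquad j=k-1,\,k,\,k+1.
\label{grule}
\end{equation}
By its definition this surface has no isolated peaks:
\begin{equation}
G_k\le\max\{G_{k-1},G_{k+1}\}.
\label{nopeak}
\end{equation}

\section{STEADY-STATE UPDATE STATISTICS FOR $N=1$ \label{statistics}}

\subsection{Dependence on the system size \label{size}}

We first show that for $L\ge3$
\begin{equation}
v_L\le v_{L+1}\le\frac{L+1}{L}\,v_L .
\label{mono}
\end{equation}

For the left inequality we run a ring of size $L$ inside a larger host system.
The host is either the infinite line or a larger ring, whose sites we label
periodically by the integers. We keep a window of $L$ consecutive host sites,
$w+1,\ldots,w+L$, with auxiliary heights $\tilde h_k\le h_k$. Initially $w=0$ and
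$\tilde h_k=h_k=0$ in the window. Reading positions modulo $L$ turns $\tilde h$
into a configuration on the ring of size $L$.

A window site is normally updated at the host events of that site, by
Eq.~(\ref{bd}) restricted to its neighbors in the window. There are two
exceptions, and they exclude each other.
\begin{itemize}
\item If $\tilde h_{w+1}>\max\{\tilde h_{w+L-1},\tilde h_{w+L}\}$, we ignore the
events at $w+L$ and use those at $w$. At such an event we set
$\tilde h_w=1+\tilde h_{w+1}$ and move the window one site to the left.
\item If $\tilde h_{w+L}>\max\{\tilde h_{w+1},\tilde h_{w+2}\}$, we apply the
mirror image of this rule.
\end{itemize}
In every case the new height is the one that Eq.~(\ref{bd}) prescribes on the
ring of size $L$, and $\tilde h_k\le h_k$ is preserved. The host sites in use are
always $L$ consecutive sites determined by the past. Each residue modulo $L$
therefore receives events at unit rate, independently of the others. Thus
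$\tilde h$ is the deposition process on the ring of size $L$, and
\begin{equation}
\max_k\tilde h_k(\theta)\le\max_kh_k(\theta).
\label{window}
\end{equation}
A host of size $L+1$ gives $v_L\le v_{L+1}$.

For the right inequality, take a longest chain on the ring of size $L+1$, with
$H$ events. Remove a site $j$ and join its two neighbors. Deleting the events at
$j$ from the chain leaves a chain on the contracted ring, because a visit to $j$
is entered from, and left to, the sites $j\pm1$. Summed over $j$, these $L+1$
chains have total length $LH$. Each contracted ring has size $L$ and independent
Poisson events, so Eq.~(\ref{lln}) gives $(L+1)v_L\ge Lv_{L+1}$.

\subsection{Lower bound on the utilization \label{bound}}

We now show that $v_L\le14/3$. By Eq.~(\ref{window}) it suffices to study the
infinite line, started from $h_k=0$ for $1\le k\le L$ and $h_k=-\infty$
elsewhere. The surface $G$ is then finite on a finite interval, which grows at
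unit rate at each end.

Let $S_k$ be a two-sided random walk with $S_0=0$, independent of the
deposition. Its steps have a symmetric integer distribution, with
\begin{equation}
T(n)\equiv{\rm Prob}(\delta\ge n)=\tfrac56\,2^{-n}\quad(n\ge1),\qquad
T(n)+T(1-n)=1 .
\label{tail}
\end{equation}
In this subsection $\langle\cdot\rangle$ denotes the average over the walk at
fixed $G$, and $x^+=\max\{x,0\}$. We follow the growth of the functional
\begin{equation}
F(G)=\bigl\langle\max_k\,(G_k+S_k)\bigr\rangle\ \ge\ \max_kG_k .
\label{F}
\end{equation}
The inequality holds because $\langle S_k\rangle=0$.

Define the best values to the left and to the right of a site,
\[
A_k=\max_{j\le k}(G_j+S_j)-S_k,\qquad B_k=\max_{j\ge k}(G_j+S_j)-S_k .
\]
For a site $k$ with finite $G_k$ put
\[
a_k=A_{k-1}-G_k,\quad b_k=B_{k+1}-G_k,\quad
\delta=S_{k-1}-S_k,\quad\delta'=S_{k+1}-S_k .
\]
The steps $\delta$ and $\delta'$ are independent of each other and of
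$(a_k,b_k)$. We have
\begin{equation}
A_k=G_k+(a_k+\delta)^+,\qquad B_k=G_k+(b_k+\delta')^+ ,
\label{AB}
\end{equation}
and the maximum in Eq.~(\ref{F}) equals
$G_k+S_k+\max\{0,a_k+\delta,b_k+\delta'\}$. By Eq.~(\ref{grule}), an event at $k$
therefore increases $F$ by $\langle\Gamma(a_k,b_k)\rangle$, where
\begin{equation}
\Gamma(a,b)=\Bigl\langle\bigl[1+\max\{0,\delta,\delta'\}
-\max\{0,a+\delta,b+\delta'\}\bigr]^+\Bigr\rangle .
\label{gain}
\end{equation}
Since $a_k\ge G_{k-1}-G_k$ and $b_k\ge G_{k+1}-G_k$, Eq.~(\ref{nopeak}) implies
$\max\{a_k,b_k\}\ge0$.

The growth rate of $F$ is $\sum_k\langle\Gamma(a_k,b_k)\rangle$. We compare it
with a sum that can be evaluated for every $G$. Let $\varphi$ be the odd function
on the integers whose increments $\psi(n)=\varphi(n)-\varphi(n-1)$ are
\begin{equation}
\psi(1)=\tfrac78,\qquad\psi(n)=\bigl(\tfrac32n-1\bigr)T(n)\quad(n\ge2).
\label{psi}
\end{equation}
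Then $\psi(1-n)=\psi(n)$, and
$\varphi(\pm\infty)=\pm(\frac78+\frac{35}{24})=\pm\frac73$. To the bond $(k,k+1)$
we assign the number $P_k=\langle\varphi(A_k-B_{k+1})\rangle$. Equation~(\ref{AB})
gives $P_k-P_{k-1}=\langle C(a_k,b_k)\rangle$, where
\begin{equation}
C(a,b)=\Bigl\langle\varphi\bigl((a+\delta)^+-b\bigr)
+\varphi\bigl((b+\delta')^+-a\bigr)\Bigr\rangle .
\label{cost}
\end{equation}
On the bond just left of the interval where $G$ is finite, $A_k=-\infty$ and
$P_k=-7/3$. On the bond just right of it, $P_k=7/3$. The sum over the interval
telescopes:
\begin{equation}
\sum_k\langle C(a_k,b_k)\rangle=\frac{14}{3}.
\label{sumrule}
\end{equation}

In Appendix~\ref{local} we prove the local inequality
\begin{equation}
\Gamma(a,b)\le C(a,b)\qquad\text{whenever }\max\{a,b\}\ge0 .
\label{key}
\end{equation}
Equations~(\ref{sumrule}) and (\ref{key}) show that the growth rate of $F$ is at
most $14/3$ in every configuration. Hence the mean of $F$ at time $\theta$ is at
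most $F(G(0))+14\theta/3$. To justify this step, stop the process after $n$
events and let $n\to\infty$, using that $F$ never decreases. By
Eqs.~(\ref{window}) and (\ref{F}), the same bound holds for the mean of
$\max_k\tilde h_k(\theta)$. Equation~(\ref{lln}) and Fatou's lemma now give
\begin{equation}
v_L\le\frac{14}{3},\qquad u(L)\ge\frac3{14}\qquad(L\ge3).
\label{result}
\end{equation}

\subsection{Probability distribution of updates \label{five}}

Adjacent PEs never update together, so $p$ equals $1$ or $2$ when $L=4$ or $5$.
For these rings the mean fixes the whole distribution:
\begin{equation}
g(1;L)=2-s(L),\qquad g(2;L)=s(L)-1 .
\label{g}
\end{equation}
For example, Braun's value of $v_4$ gives $g(2;4)=2-\sqrt3\approx0.268$. This is
the frequency measured in Ref.~\cite{KNR03}, while $f(2;4)=1/4$.

For $L=5$ the surface $G$ always has a block of three consecutive sites at its
maximum. Let $\alpha\ge\beta$ be the depths of the other two sites below the
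maximum. From the flat state $(0,0)$, each of the five possible events leads to
$(1,1)$. From a state with $\beta\ge1$, Eq.~(\ref{grule}) gives the five
transitions
\begin{equation}
\begin{array}{ll}
(\alpha+1,\beta+1)&\text{event at the center of the block,}\\
(\alpha+1,1)\ \text{and}\ (\beta+1,1)&\text{events at its two ends,}\\
(\alpha-1,\min\{\beta,\alpha-1\})&\text{event at the site of depth }\alpha,\\
(\beta-1,\beta-1)&\text{event at the site of depth }\beta,
\end{array}
\label{moves}
\end{equation}
each with unit rate. Thus the only states are $(0,0)$ and
$\alpha\ge\beta\ge1$. Two suitable events lead from any state to $(0,0)$, so this
Markov chain is ergodic. Let $e$ be the stationary probability of
$\beta\ge1$. The maximum rises at rate $5$ in the flat state and at rate $3$
otherwise. Therefore
\begin{equation}
v_5=5-2e .
\label{v5e}
\end{equation}

The stationary equations are solved in Appendix~\ref{solve}. To state the result,
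define
\[
y_0=\frac{5-\sqrt{17}}4,\quad y_{n+1}=\frac1{5-y_n},\quad
D_n=5y_n-1-y_n^2,\quad K_n=D_n-y_n^2,
\]
and
\begin{align*}
M_n&=\prod_{k=0}^{n-1}\frac{y_k^3\,y_{k+1}}{K_{k+1}^2},&
\kappa_n&=\frac{3D_n}{y_n}
+D_{n+1}\Bigl[\frac1{y_{n+1}}-\frac{2(5-4y_{n+1})}{K_{n+1}}\Bigr],\\
c_n&=5-2y_n-\sum_{k\ge n}\kappa_k,&
r_n&=2+\frac1{y_n}-y_n-\frac{D_n(1+y_n^{-2})}{c_n}.
\end{align*}
With the weights $w_n=M_nD_nc_n$,
\begin{equation}
v_5=5-10\,\frac{\sum_{n\ge0}w_n}{\sum_{n\ge0}w_nr_n}=3.353\ldots .
\label{v5}
\end{equation}
Equations~(\ref{dual}) and (\ref{g}) then give
\begin{equation}
s(5)\approx1.491,\qquad g(1;5)\approx0.509,\qquad g(2;5)\approx0.491 .
\label{g5}
\end{equation}
The mean-field values are $3/2$, $1/2$ and $1/2$. All $w_n$ are positive and all
$r_n$ exceed $6$, so $v_5>10/3$ and $s(5)<3/2$ strictly.

\section{PERFORMANCE OF THE CONSERVATIVE ALGORITHM \label{performance}}

Equations~(\ref{mono}), (\ref{result}) and (\ref{v5}) together give
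Eq.~(\ref{main}). In terms of the speed-up,
\begin{equation}
\frac{3L}{14}\le s(L)<0.2983\,L\qquad(L\ge5),
\label{speed}
\end{equation}
and the lower bound also holds for $L=3,4$. Equation~(\ref{aak}) gives the wider
range from about $0.187L$ to $0.312L$. For large rings, the distance between the
guaranteed utilization and the simulated one falls from $0.059$ to $0.032$. The
upper constant $1/v_5$ is the best possible one for all $L\ge5$, since it is
attained at $L=5$.

Equation~(\ref{mono}) says that
\[
u(L+1)\le u(L),\qquad s(L+1)\ge s(L).
\]
Adding a PE to the ring never raises the utilization and never lowers the
speed-up. Monotonicity of the speed-up was argued heuristically in
Ref.~\cite{KNR03}. It also follows that the limit $u(\infty)$ exists and is a
lower bound for every finite ring.

The mean-field speed-up is exact for $L=3$. For $L=4$ it lies below the true value
$3-\sqrt3$. By Eq.~(\ref{g5}), it first fails as a lower bound at $L=5$.

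The guarantee in Eq.~(\ref{speed}) extends to $N\ge2$ sites per PE, if a PE draws
a site for each event and keeps it until that event is executed. An event then
waits for at most one of the two neighboring PEs. By induction, it is executed
no later than for $N=1$.

\section{DISCUSSION \label{discuss}}

The approach of Ref.~\cite{KNR03} assumes a simple form for the steady state and
computes averages in it. In Sec.~\ref{bound} a surface with independent slopes
also appears, but it is not assumed to be stationary. It only serves to define
the functional $F$. Equation~(\ref{key}) holds for every configuration of the true
surface, so no correlations have to be neglected or estimated.

Several of our tools have predecessors. Holley and Liggett \cite{HL78} bounded
the critical point of the contact process by testing the dynamics against a
renewal measure, and $F$ is a counterpart of their test function for a growing
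surface. Cancellation by telescoping is the mechanism behind matrix-product
solutions of exclusion processes \cite{DEHP93}. Here it is used as an inequality
and not as an identity. The window construction resembles the lifting of a
percolation cluster to a covering graph \cite{BS96}, although a ring of size
$L+1$ does not cover one of size $L$. Appendix~\ref{solve} uses the kernel method
for walks in a quadrant \cite{FIM99}.

Our results have clear limits. The constants in Eqs.~(\ref{tail}) and (\ref{psi})
were chosen to make the verification short, and $14/3$ is not claimed to be
optimal even for this method. Simulations indicate $v_L\to4.058$, which would
contradict both the limit $1/4$ of Eq.~(\ref{mf}) and the conjecture of
Ref.~\cite{MRR19}. Our bounds do not decide this question. The exact distribution
$g(p;L)$ remains unknown for $L\ge6$, and all our proofs use the exponential law
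of the time increments.

\section{SUMMARY \label{summary}}

We studied conservative updates on a ring through the equivalent ballistic
deposition process. A comparison with a random walk proves that the speed-up is
at least $3L/14$ for every ring size. Two comparison arguments show that the
utilization is nonincreasing and the speed-up nondecreasing in $L$. The exact
solution for $L=5$ gives the update distribution of that ring and the sharp
uniform upper bound on the utilization for $L\ge5$. It also shows that the
speed-up can be smaller than $(L+1)/4$.

\appendix

\section{Proof of the local inequality \label{local}}

We prove Eq.~(\ref{key}) for integers $a$ and $b$. The case in which one of them
is $-\infty$ follows by taking a limit. Both $\Gamma$ and $C$ are symmetric in
their arguments.

The positive part in Eq.~(\ref{gain}) is the number of integers $z$ with
\[
\max\{0,a+\delta,b+\delta'\}\le z\le\max\{0,\delta,\delta'\}.
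\]
Write $\bar a=\max\{a,1\}$ and $\bar b=\max\{b,1\}$. Since
${\rm Prob}(\delta\le n)=T(-n)$,
\begin{equation}
\Gamma(a,b)=T(a)T(b)+\sum_{z\ge1}
\bigl[T(a-z)T(b-z)-T(\bar a-z)T(\bar b-z)\bigr].
\label{Gsum}
\end{equation}
By symmetry, $\langle\varphi(a+\delta-b)+\varphi(b+\delta'-a)\rangle=0$. Also,
for any integer $x$,
\[
\varphi(x^+-b)-\varphi(x-b)=\sum_{z=1}^{-x}\psi(z+b),
\]
where the sum is empty if $x\ge0$. Applying these two facts to Eq.~(\ref{cost})
gives
\begin{equation}
C(a,b)=\sum_{z\ge1}\bigl[\psi(z+a)T(z+b)+T(z+a)\psi(z+b)\bigr].
\label{Csum}
\end{equation}
We use $\sum_{z\ge1}4^{-z}=1/3$ and $\sum_{z\ge1}z4^{-z}=4/9$. With
Eq.~(\ref{psi}) these give $\sum_{z\ge1}2^{-z}\psi(z)=11/18$.

{\it Case $a,b\ge1$.} Here $\Gamma(a,b)=T(a)T(b)$, while
\[
C(a,b)=T(a)T(b)\sum_{z\ge1}4^{-z}\bigl[\tfrac32(a+b)+3z-2\bigr]
=T(a)T(b)\Bigl[\frac{a+b}2+\frac23\Bigr]>\Gamma(a,b).
\]

{\it Case $a=0$, $b\ge0$.} For $b=0$ we have $\Gamma(0,0)=1$ and
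$C(0,0)=\frac53\cdot\frac{11}{18}=\frac{55}{54}$. For $b\ge1$,
Eq.~(\ref{Gsum}) gives
\[
\Gamma(0,b)=\tfrac7{12}T(b)+\sum_{z\ge1}\tfrac5{12}\,2^{-z}\,T(b-z).
\]
Each term with $z<b$ equals $\frac5{12}T(b)$, and the terms with $z\ge b$ sum to
$\frac{13}{18}T(b)$. Therefore
\begin{equation}
\Gamma(0,b)=\Bigl(\frac89+\frac{5b}{12}\Bigr)T(b).
\label{G0}
\end{equation}
The two parts of Eq.~(\ref{Csum}) sum to $\frac{11}{18}T(b)$ and
$(\frac5{18}+\frac{5b}{12})T(b)$. Hence $C(0,b)=\Gamma(0,b)$ for $b\ge1$.

{\it Case $a<0$, $b\ge0$.} We use induction on $-a$. For $a\le0$ and $b\ge0$,
Eq.~(\ref{Gsum}) gives
\begin{align*}
\Gamma(a-1,b)-\Gamma(0,b)
&=\sum_{z\ge0}\bigl[T(a-1-z)-T(-z)\bigr]T(b-z)\\
&=\Gamma(a,b+1)-T(a)T(b+1).
\end{align*}
A shift of the index in Eq.~(\ref{Csum}) gives
\[
C(a-1,b)=C(a,b+1)+\psi(1-a)T(b+1)+T(a)\psi(b+1).
\]
The difference $\Delta=C-\Gamma$ thus obeys
$\Delta(a-1,b)=\Delta(a,b+1)+I(a,b)$, with
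\[
I(a,b)=\psi(1-a)T(b+1)+T(a)\bigl[\psi(b+1)+T(b+1)\bigr]-\Gamma(0,b).
\]
It remains to check that $I(a,b)\ge0$ for all $a\le0$ and $b\ge0$. We need the
values $T(0)=\frac7{12}$, $T(-1)=\frac{19}{24}$, $T(-2)=\frac{43}{48}$ and
$\psi(2)=\frac5{12}$.

For $b=0$,
\[
I(a,0)=\tfrac5{12}\psi(1-a)+\tfrac{31}{24}T(a)-1 .
\]
This equals $\frac{17}{144}$ at $a=0$. For $a\le-1$ it is at least
$\frac{31}{24}\cdot\frac{19}{24}-1=\frac{13}{576}$.

For $b\ge1$, Eq.~(\ref{G0}) gives
\[
\frac{I(a,b)}{T(b)}=\tfrac12\psi(1-a)+\tfrac34(b+1)T(a)-\frac89-\frac{5b}{12}.
\]
The right side increases with $b$, because
$\frac34T(a)\ge\frac7{16}>\frac5{12}$. At $b=1$ it equals $\frac1{144}$ for $a=0$
and $\frac{13}{144}$ for $a=-1$. For $a\le-2$ it is at least
$\frac{43}{32}-\frac{47}{36}=\frac{11}{288}$. This completes the proof of
Eq.~(\ref{key}).

\section{Solution for $L=5$ \label{solve}}

Let $Q(i,j)$ be the stationary probability that $\alpha\ge i$ and $\beta\ge j$,
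for $i\ge j\ge1$. Put $e_i=Q(i,1)$ and $d_j=Q(j,j)$, so that $e_1=d_1=e$. The
transitions (\ref{moves}) give
\begin{align}
5Q(i,j)&=Q(i-1,j-1)+Q(i+1,j)+d_{i+1}&&(j\ge2),\label{b1}\\
5e_i&=2e_{i-1}+d_{i-1}+e_{i+1}+d_{i+1}&&(i\ge2),\label{b2}\\
5e&=3+2(1-e)+e_2+d_2 .\label{b3}
\end{align}
For $|y|,|z|<1$ we introduce
\[
E(y)=\sum_{i\ge1}e_iy^{i-1},\quad X(z)=\sum_{j\ge2}d_jz^{j-2},\quad
\Phi(y,z)=\sum_{i\ge j\ge2}Q(i,j)\,y^{i-j}z^{j-2}.
\]
Summing Eq.~(\ref{b1}), and summing Eq.~(\ref{b2}) with the help of
Eq.~(\ref{b3}), we obtain
\begin{align}
(5-z-1/y)\,\Phi(y,z)&=E(y)-\frac{X(z)}y+\frac{X(z)-X(y)}{z-y},\label{k1}\\
(5-2y-1/y)\,E(y)&=(1+y^2)X(y)+R(y),\label{k2}
\end{align}
where $R(y)=5-e\,(2+1/y-y)$.

Take $\frac16<y<\frac14$ and $z=5-1/y$, so that $|z|<1$ and the left side of
Eq.~(\ref{k1}) vanishes. Put $D(y)=5y-1-y^2$ and $K(y)=5y-1-2y^2$. Then
$z-y=D/y$ and $z-2y=K/y$. Eliminating $E(y)$ between Eqs.~(\ref{k1}) and
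(\ref{k2}) gives
\begin{equation}
W(y)\equiv\frac{K(y)^2}{y^2}\,X(5-1/y)=D(y)R(y)+y^3(5-y)X(y).
\label{W}
\end{equation}
The function $W$ is analytic on this interval. It has a zero of order at least
two at $y_0$, since $K(y_0)=0$. With $\hat y=1/(5-y)$, the definition of $W$ gives
$X(y)=\hat y^2W(\hat y)/K(\hat y)^2$. Hence
\begin{equation}
W(y)=D(y)R(y)+m(y)W(\hat y),\qquad m(y)=\frac{y^3\hat y}{K(\hat y)^2}.
\label{rec}
\end{equation}
The iterates $y_n$ decrease geometrically to $y_*=(5-\sqrt{21})/2$, and
$K(y_n)<0$ for $n\ge1$. At the limit point $D(y_*)=0$ and $m(y_*)=1$. The products
$M_n=\prod_{k<n}m(y_k)$ therefore converge.

Because $D(\hat y)=\hat y^2D(y)$, the operator $\mathcal D=D(y)\,d/dy$ commutes
with the substitution $y\to\hat y$. In particular,
$\kappa_n=(\mathcal D\ln m)(y_n)$. Set
\[
V_n=(\mathcal DW)(y_n)-W(y_n)\sum_{k\ge n}\kappa_k .
\]
Equation~(\ref{rec}) and its derivative give
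\[
V_n=D_n\bigl[c_nR(y_n)+D_nR'(y_n)\bigr]+m(y_n)V_{n+1}
=D_nc_n\,(5-e\,r_n)+m(y_n)V_{n+1}.
\]
The double zero gives $V_0=0$, and $V_n\to0$ as $n\to\infty$. Iteration yields
$\sum_nw_n(5-e\,r_n)=0$. With Eq.~(\ref{v5e}), this is Eq.~(\ref{v5}).

The first terms, rounded, are
\[
\begin{array}{c|ccccccc}
n&y_n&D_n&\kappa_n&c_n&M_n&w_n&r_n\\\hline
0&0.219224&0.0480590&1.0881&3.423&1&0.16451&6.0362\\
1&0.209171&0.0021027&0.0481&4.531&1.2704&0.01210&6.5605\\
2&0.208732&0.0000916&0.0021&4.580&1.2838&0.00054&6.5816
\end{array}
\]
For $n\ge2$ we have $y_*<y_n\le y_2$, and the definitions give
\[
D_{n+1}<0.044D_n,\quad0<\kappa_n<24D_n,\quad0<w_{n+1}<0.05\,w_n,\quad
6.58<r_n<6.59 .
\]
The omitted $\kappa_n$ therefore sum to less than $1.1\times10^{-4}$, and the
omitted $w_n$ to less than $3\times10^{-5}$. It follows that
$6.073<\sum w_nr_n/\sum w_n<6.075$, and so $3.3533<v_5<3.3540$.

\end{document}
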